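# Time averages of Leray–Hopf solutions converge: a proof by one logarithmic derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foias, Rosa and Temam proved that time averages converge for almost every Leray–Hopf solution of the three-dimensional Navier–Stokes equations, with respect to any invariant Vishik–Fursikov measure. Their proof quotes the Dunford–Schwartz pointwise ergodic theorem. We give a short proof that quotes no ergodic theorem. It works directly in continuous time and uses no maximal function, decomposition of orbits or conditional expectation. These are replaced by one exact identity, which follows from the fundamental theorem of calculus. The other two theorems of their paper follow in a few lines each.

## 1. Introduction

### The theorem

Consider the incompressible Navier–Stokes equations on a bounded smooth domain $\Omega\subset\mathbb R^3$, with no-slip boundary condition and viscosity $\nu>0$. Let $H$ and $V$ be the closures of the smooth, compactly supported, divergence-free fields in $L^2(\Omega)^3$ and $H^1_0(\Omega)^3$. The force $F\in H$ is steady. Write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, and $H_{\rm w}$ for $H$ with its weak topology.

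Let $X=C_{\rm loc}([0,\infty),H_{\rm w})$, with the topology of locally uniform convergence and its Borel $\sigma$-algebra. The shifts and the initial-value map,
$$(\sigma_su)(t)=u(s+t),\qquad \Pi_0u=u(0),$$
are continuous on $X$.

Let $\mathcal U\subset X$ be the set of Leray–Hopf solutions. These are the weak solutions in $L^\infty_{\rm loc}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ that are strongly continuous at $t=0$ and satisfy, in the sense of distributions,
$$\tfrac12\tfrac{d}{dt}|u|^2+\nu|\nabla u|^2\le (F,u).\tag{1}$$

An *invariant Vishik–Fursikov measure* is a Borel probability measure $\rho$ on $X$ that is carried by $\mathcal U$ and preserved by every $\sigma_s$. Its image $\rho_0=\Pi_0\rho$ is the associated stationary statistical solution.

**Theorem 1** (Foias–Rosa–Temam [5, Theorem 1.1]). *Let $\rho$ be an invariant Vishik–Fursikov measure and let $\Phi:H\to\mathbb R$ be bounded and Borel.*

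*(a) For $\rho$-almost every $u\in\mathcal U$, the limit*
$$\lim_{T\to\infty}\frac1T\int_0^T\Phi(u(t))\,dt$$
*exists.*

*(b) For $\rho_0$-almost every $u_0\in H$, the limit exists for at least one $u\in\mathcal U$ with $u(0)=u_0$.*

### Earlier proofs

The proof in [5] lets the shifts act on $L^p(\rho)$ and applies the Dunford–Schwartz form [4, Theorem VIII.7.5] of Birkhoff's ergodic theorem. The whole convergence argument lies in that citation. A self-contained proof must therefore be compared with the shift construction of [5] followed by a short proof of Birkhoff's theorem. The shortest such proofs that I know are of two kinds.

* **Running maxima.** Garsia [6] proves the maximal ergodic inequality from a recursion for the maxima of the partial sums. The proof in Katok and Hasselblatt [8, Theorem 4.1.2] uses this recursion to obtain convergence directly, after subtracting the conditional expectation on the invariant $\sigma$-algebra.
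* **Cutting orbits.** Following Kamae [7] and Katznelson and Weiss [9], Keane and Petersen [10] truncate a maximal function, cut a long orbit into blocks with nonnegative sums, and estimate the unfinished block.

There are also proofs by tilings [13], towers [2] and mass transport [3]. All these short proofs are written in discrete time. To obtain Theorem 1, one applies them to integrals over unit time intervals and then interpolates.

### What is new

The new contribution is the convergence argument. For a bounded stationary process $g_t$, with $S_t=\int_0^tg_s\,ds$, we prove the identity
$$\mathbb E\,g_0=\mathbb E\,\frac{e^{S_T}-1}{\int_0^Te^{S_t}\,dt}.\tag{2}$$
If the denominator tends to infinity, (2) gives $\mathbb Eg_0\ge0$. For a suitable $g$, this inequality yields the theorem. I know of no earlier proof of the ergodic theorem along these lines.

The best earlier arguments are already short, so the gain over them lies mainly in the constructions that disappear:

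| Ingredient | Via [8] | Via [10] | Here |
|---|---|---|---|
| Passage to discrete time and back | yes | yes | no |
| Maxima of sums or averages | yes | yes | no |
| Cutting orbits into blocks | no | yes | no |
| Invariant $\sigma$-algebra and conditional expectation | yes | no | no |

Several ideas are borrowed. The use of shifts on trajectories is as in [5]. The choice of $g$, and the final comparison of $f$ with $-f$, are as in [9, 10]. The function $\log\int_0^Te^{S_t}dt$ is a smooth substitute for Garsia's running maximum. Molchan [12] differentiated this functional at an endpoint in his work on fractional Brownian motion. A relative of (2) with $T=\infty$ is known for Lévy processes [1, Theorem 3]. No result from these works is assumed below.

## 2. The convergence argument

In this section $(X,\rho)$ is any probability space, and $\mathbb E$ denotes integration against $\rho$. Let $(\sigma_t)_{t\ge0}$ be measure-preserving maps with $\sigma_0=\mathrm{id}$ and $\sigma_t\circ\sigma_s=\sigma_{s+t}$. Write
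$$A_Tf=\frac1T\int_0^Tf\circ\sigma_t\,dt,\qquad \overline f=\limsup_{T\to\infty}A_Tf,\qquad \underline f=\liminf_{T\to\infty}A_Tf.$$

Recall that a real function $h(t,x)$ that is continuous in $t$ and measurable in $x$ is jointly measurable, being the limit of $h(\lfloor nt\rfloor/n,x)$. This applies to the functions $W$ and $Z$ below.

**Proposition 2.** *Let $f:X\to\mathbb R$ be bounded, with $(t,x)\mapsto f(\sigma_tx)$ jointly measurable. Then $\overline f=\underline f$ almost everywhere, and $\mathbb E\overline f=\mathbb Ef$.*

**Proof.** The bounded function $\overline f$ is measurable, since the upper limit may be taken over rational $T$. It satisfies $\overline f\circ\sigma_s=\overline f$ everywhere, since
$$|(A_Tf)\circ\sigma_s-A_Tf|\le \frac{2s}{T}\sup|f|.$$
Fix $\varepsilon>0$ and put
$$g=f-\overline f+\varepsilon,\qquad W_t=\exp\int_0^tg\circ\sigma_s\,ds,\qquad Z_T=\int_0^TW_t\,dt.$$

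*Step 1: $Z_T$ diverges.* The function $t\mapsto\log W_t$ vanishes at $0$ and has Lipschitz constant at most $C=\sup|g|$. Hence, for $T\ge1$,
$$e^{-C}\le Z_T\le Te^{CT},\qquad e^{-C}W_T\le Z_T.\tag{3}$$
The two lower bounds come from integrating over $[0,1]$ and over $[T-1,T]$.

Since $\overline f$ is constant along orbits,
$$\frac1T\log W_T=A_Tf-\overline f+\varepsilon,$$
and the right side has upper limit $\varepsilon>0$. So at every point of $X$ the function $T\mapsto W_T$ is unbounded. By (3), the increasing function $T\mapsto Z_T$ tends to infinity.

*Step 2: the identity.* Fix $T\ge1$ and let $q=(W_T-1)/Z_T$. By (3), both $q$ and $\log Z_T$ are bounded. The definitions give
$$W_t\circ\sigma_s=\frac{W_{s+t}}{W_s},\qquad Z_T\circ\sigma_s=\frac{Z_{s+T}-Z_s}{W_s}.$$
Therefore
$$q\circ\sigma_s=\frac{W_{s+T}-W_s}{Z_{s+T}-Z_s}=\frac{d}{ds}\log\,(Z_{s+T}-Z_s).$$
Integrate over $0\le s\le1$, using $Z_0=0$ and $Z_{1+T}-Z_1=W_1\cdot(Z_T\circ\sigma_1)$:
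$$\int_0^1q\circ\sigma_s\,ds=\int_0^1g\circ\sigma_s\,ds+(\log Z_T)\circ\sigma_1-\log Z_T.\tag{4}$$
Now take expectations. By invariance of $\rho$ the last two terms cancel, and Fubini's theorem leaves $\mathbb Eq=\mathbb Eg$. This is (2).

*Step 3: conclusion.* Since $W_T>0$,
$$\mathbb Eg=\mathbb E\,\frac{W_T-1}{Z_T}\ \ge\ -\mathbb E\,\frac1{Z_T}.$$
By Step 1, $1/Z_T\le e^C$ and $1/Z_T\to0$. Dominated convergence gives $\mathbb Eg\ge0$, that is, $\mathbb E\overline f\le\mathbb Ef+\varepsilon$. Let $\varepsilon\to0$, and apply the result to $-f$ as well:
$$\mathbb E\overline f\le\mathbb Ef\le\mathbb E\underline f.$$
Since $\underline f\le\overline f$, both assertions follow. ∎

## 3. Proof of Theorem 1

We return to the trajectory space $X$.

**Proof of (a).** The functionals $(\cdot,v)$, $v\in H$, generate the Borel $\sigma$-algebra of $H$. Indeed, $H$ is separable, and $|x-a|^2=\sum_k(x-a,e_k)^2$ for an orthonormal basis $(e_k)$.

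For each $v$, the function $(t,u)\mapsto(u(t),v)$ is continuous in each variable, hence jointly measurable. It follows that $(t,u)\mapsto\Phi(u(t))$ is jointly measurable.

Apply Proposition 2 to $f(u)=\Phi(u(0))$, for which $f(\sigma_tu)=\Phi(u(t))$. The averages converge on the Borel set $\{\overline f=\underline f\}$, which has full measure. ∎

Part (b) follows by applying the next lemma to this set. Some care is needed because the image of a Borel set under $\Pi_0$ need not be Borel. We use the standard inner regularity theorem [11, Theorem 17.11]: *for a finite Borel measure on a Polish space, every Borel set contains a countable union of compact sets of the same measure.*

**Lemma 3.** *If $G\subset X$ is Borel and $\rho(G)=1$, then $\Pi_0(G\cap\mathcal U)$ contains a Borel set of $\rho_0$-measure one.*

**Proof.** Since $\rho$ is carried by $\mathcal U$, we may assume that $G\subset\mathcal U$.

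Every $u\in\mathcal U$ is bounded in $H$, by the usual energy estimate. In detail, (1) and the Poincaré and Young inequalities give
$$\tfrac d{dt}|u|^2+a|u|^2\le|F|^2/a$$
for some $a>0$. Thus $e^{at}(|u(t)|^2-|F|^2/a^2)$ agrees almost everywhere with a nonincreasing function. As $|u|\in L^\infty(0,1)$, it follows that $|u|$ is essentially bounded on $(0,\infty)$. Weak continuity extends the bound to every $t$.

Hence $G$ is covered by the closed sets
$$X_n=\{u\in X:\ |u(t)|\le n\text{ for all }t\},\qquad n\in\mathbb N.$$
Each $X_n$ is Polish, because it is the space of continuous paths in a closed ball of $H$, and that ball is compact and metrizable in the weak topology. Inner regularity, applied to each $G\cap X_n$, gives a countable union of compact sets $K\subset G$ with $\rho(K)=1$.

The set $\Pi_0K$ is a countable union of weakly compact sets, so it is Borel. Finally, $\rho_0(\Pi_0K)\ge\rho(K)=1$. ∎

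This completes the proof of Theorem 1.

## 4. Complements

Nothing in this section is needed for Theorem 1. We first recover the other two theorems of [5].

A *generalized limit* $\mathrm{LIM}$ is a positive linear functional on $L^\infty(0,\infty)$ that extends the limit at infinity. The time-average measure of $u$ associated with $\mathrm{LIM}$ is a Borel probability measure $\mu_u$ on $H$. We use only its property
$$\int_H\Phi\,d\mu_u=\operatorname*{LIM}_{T\to\infty}\frac1T\int_0^T\Phi(u(t))\,dt\tag{5}$$
for bounded, weakly continuous $\Phi$.

**Corollary 4** ([5, Theorem 1.2]). *For $\rho$-almost every $u$, the measure $\mu_u$ is the same for all generalized limits.*

**Proof.** Let $(\xi_k)$ be a dense sequence in $H$. By Theorem 1, outside a single null set the time averages of all the functions $v\mapsto\cos(v,\xi_k)$ and $v\mapsto\sin(v,\xi_k)$ converge. For such $u$, (5) shows that
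$$\widehat\mu_u(\xi)=\int_He^{i(v,\xi)}\,d\mu_u(v)$$
does not depend on $\mathrm{LIM}$ when $\xi=\xi_k$. By continuity, the same holds for every $\xi\in H$. These values determine the finite-dimensional marginals of $\mu_u$, and hence $\mu_u$. ∎

**Corollary 5** ([5, Theorem 1.3]). *Let $B\subset H$ be Borel. For $\rho$-almost every $u$ with $u(0)\in B$, the mean sojourn time*
$$\lim_{T\to\infty}\frac1T\int_0^T\mathbf 1_B(u(t))\,dt$$
*exists and is positive. For $\rho_0$-almost every $u_0\in B$, some Leray–Hopf solution starting at $u_0$ has this property.*

**Proof.** Put $f(u)=\mathbf 1_B(u(0))$ and $h=f\,\mathbf 1_{\{\overline f=0\}}$. Since $\overline f$ is constant along orbits, $\overline h=\overline f\,\mathbf 1_{\{\overline f=0\}}=0$. Proposition 2 gives $\mathbb Eh=0$. So the Borel set $G=\{\overline f=\underline f\}\cap\{h=0\}$ has full measure, which is the first assertion. Lemma 3 applied to $G$ gives the second. ∎

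**Remark (integrable observables).** The proofs compared in Section 1 also treat integrable $f$. So does the present one, under the same joint measurability assumption.

It suffices to take $f\ge0$. Restrict to the points along whose orbits $f$ is locally integrable. This set has full measure by Tonelli's theorem, and every $\sigma_s$ maps it into itself. On it, $\overline f\in[0,\infty]$ is constant along orbits. Now use
$$g=f-\min(\overline f,1/\varepsilon)+\varepsilon.$$

Again $T\mapsto W_T$ is unbounded. Since $g\ge-1/\varepsilon$, we have $Z_{T+1}\ge e^{-1/\varepsilon}W_T$ for all $T\ge0$. Hence $Z_T\to\infty$, and $q\ge-1/Z_T\ge-e^{1/\varepsilon}$ for $T\ge1$. Also $\log Z_T$ is integrable, because
$$|\log(Z_T/T)|\le\int_0^T|g|\circ\sigma_t\,dt.$$
We may therefore take expectations in (4), and we obtain $\mathbb Eg\ge0$ as before. Letting $\varepsilon\to0$ gives $\mathbb E\overline f\le\mathbb Ef<\infty$.

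In the other direction, Proposition 2 gives $\mathbb E\underline f\ge\mathbb E\min(f,n)$ for every $n$, so $\mathbb E\underline f\ge\mathbb Ef$. Thus $A_Tf$ converges almost everywhere to a finite limit.
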